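\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PGL}{\mathrm{PGL}_n(\R)}
\newcommand{\Hit}{\mathrm{Hit}_n}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\E}{\mathrm e}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Hitchin characters and arbitrary geodesic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonahon and Dreyer parametrized the Hitchin component $\Hit(S)$ of a closed surface by a convex polyhedral cone associated to a maximal geodesic lamination. We remove the maximality hypothesis. For every nonempty geodesic lamination $\lambda$, we parametrize $\Hit(S)$ by a family of convex polyhedra, indexed by the hyperbolic shapes of $S-\lambda$. Shears along $\lambda$ become translations, lengths become affine functions, and every symmetry of $\lambda$ is respected. When $\lambda$ fills the surface, the family can be replaced by a single cone on which the symmetries act linearly. We show that this is impossible in general. There are applications to mapping classes and to orbifolds.
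\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Background and motivation}

Let $S$ be a closed connected oriented surface of genus $g\geq 2$. The irreducible representation $\mathrm{PGL}_2(\R)\to\PGL$ embeds the Teichm\"uller space $\T(S)$ in the space of conjugacy classes of homomorphisms $\pi_1(S)\to\PGL$. The component containing $\T(S)$ is the \emph{Hitchin component} $\Hit(S)$. It is a cell of dimension $2(g-1)(n^2-1)$ \cite{Hit}, and it carries Goldman's symplectic form $\omega$ \cite{Gol}. Bonahon and Dreyer extended to it the shear coordinates of Teichm\"uller space \cite{Thu, Bon}.

\begin{thm}[Bonahon--Dreyer \cite{BD}]
\label{thm:BDIntro}
For a maximal geodesic lamination $\lambda$, triangle invariants and shearing cycles define a homeomorphism from $\Hit(S)$ to an open convex polyhedral cone.
\end{thm}

Three properties tie this parametrization to $\lambda$. Shearing along $\lambda$ acts by translations. The lengths of the transverse measures of $\lambda$ are linear, and the cone is the set where they are positive. Finally, the parametrization is equivariant under the stabilizer $\Mod(S,\lambda)$ of $\lambda$ in the mapping class group. (Our mapping classes are allowed to reverse orientation.) The parametrization has since been shown to be real analytic \cite{MMMZ}, to make $\omega$ constant \cite{BSZ}, and to make many length functions convex \cite{Gup}. All these results concern maximal laminations.

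Many laminations of interest are not maximal. Examples are simple closed curves, and the stable laminations of pseudo-Anosov maps that have a singularity with more than three prongs. One can add leaves to make $\lambda$ maximal, but this destroys the equivariance. For instance, a finite order homeomorphism acting as a rotation of order at least $4$ near a fixed point respects no maximal lamination at all.

For $n=2$, Calderon and Farre \cite{CF} solved this problem for all measured laminations. Their \emph{shear-shape coordinates} present $\T(S)$ as a family of convex polyhedra over a space of hyperbolic structures on $S-\lambda$, and describe the base by weighted arc systems. The purpose of this article is to obtain a parametrization of the same form for all $n$ and all $\lambda$.

\subsection{Main results}

Let $\lambda$ be a nonempty geodesic lamination, with preimage $\widetilde\lambda$ in the universal cover $\widetilde S$. Two Hitchin characters have the same \emph{shape} if, on the ideal boundary of each component of $\widetilde S-\widetilde\lambda$, their flag curves differ by a projective map. They are then related by a \emph{shear} $\Sh_\alpha$, where $\alpha$ belongs to a finite-dimensional vector space $\CC(\lambda)$ of $\R^{n-1}$--valued transverse cocycles; see \S\ref{subsect:Shears}. Let $\T(\lambda)$ be the space of shapes of hyperbolic metrics.

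A Hitchin character $\rho$ gives $n-1$ lengths to each transverse measure for the orientation cover of $\lambda$. Let $\ell(\rho)$ be the finite list of these lengths for the ergodic measures. For $m\in\T(S)$, let $N_m$ be the $\omega$--orthogonal of $T_m\T(S)$ in $T_m\Hit(S)$. Our parameter space is
$$
\PP(\lambda)=\bigl\{(m,v);\ m\in\T(S),\ v\in N_m,\ \ell(m)+d_m\ell(v)>0\bigr\}.
$$
We will see in \S\ref{subsect:Model} that each fiber of the projection $\PP(\lambda)\to\T(\lambda)$ is canonically an open convex polyhedron, in an affine space where $\CC(\lambda)$ acts by translations. If $\lambda$ is maximal, $\T(\lambda)$ is a point and $\PP(\lambda)$ is the cone of Theorem~\ref{thm:BDIntro}. If $n=2$, the projection is the map $\T(S)\to\T(\lambda)$ studied in \cite{CF}.

\begin{thm}[Shear-shape parametrization]
\label{thm:Main}
For every nonempty geodesic lamination $\lambda$, there is a diffeomorphism $\Psi_\lambda\colon\Hit(S)\to\PP(\lambda)$ such that:
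\begin{enumerate}
\item $\Psi_\lambda(\Sh_\alpha\rho)=\Psi_\lambda(\rho)+\alpha$ whenever $\alpha\in\CC(\lambda)$ and $\Sh_\alpha\rho$ is defined;
\item $\ell(\rho)=\ell(m)+d_m\ell(v)$ when $\Psi_\lambda(\rho)=(m,v)$;
\item $\Psi_\lambda$ is equivariant under the whole group $\Mod(S,\lambda)$.
\end{enumerate}
When $\lambda$ is maximal, $\Psi_\lambda$ is the parametrization of Theorem~{\upshape\ref{thm:BDIntro}}.
\end{thm}

One would prefer a single cone to a family of polyhedra. A \emph{completion} of $\lambda$ is a maximal lamination obtained by adding finitely many non-closed leaves to $\lambda$.

\begin{thm}[Linear parametrization]
\label{thm:Linear}
Let $\lambda$ be a nonempty geodesic lamination, and let $K$ be a subgroup of $\Mod(S,\lambda)$ that has a finite orbit in the set of completions of $\lambda$. Then there is a vector space $V\supset\CC(\lambda)$ and a real analytic diffeomorphism $\Phi$ from $\Hit(S)$ to an open convex polyhedral cone of $V$ such that, in these coordinates:
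\begin{enumerate}
\item each shear $\Sh_\alpha$ is the translation by $\alpha$;
\item $\ell$ is linear, and the cone is the set where $\ell>0$;
\item $K$ acts by linear maps;
\item $\omega$ is constant.
\end{enumerate}
\end{thm}

The hypothesis holds for $K=\Mod(S,\lambda)$ when $\lambda$ \emph{fills}, namely when $S-\lambda$ consists of ideal polygons. So Theorem~\ref{thm:BDIntro} extends, with its three properties, to all filling laminations. The hypothesis also holds for every $\lambda$ when $K$ is finite. On the other hand, the base $\T(\lambda)$ cannot be eliminated from Theorem~\ref{thm:Main}.

\begin{thm}[Obstruction to linearity]
\label{thm:Obstruction}
Suppose that $\lambda$ is nonempty and that $S-\lambda$ has a component of genus $h$. If $h\geq3$, the conclusion of Theorem~{\upshape\ref{thm:Linear}} fails for $K=\Mod(S,\lambda)$. If $h\geq7$, no homeomorphism from $\Hit(S)$ to an open subset of a vector space makes the action of $\Mod(S,\lambda)$ affine.
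\end{thm}

In \S\ref{sect:Applications} we deduce two consequences. Every mapping class of infinite order acts linearly in suitable coordinates on $\Hit(S)$. Also, Theorem~\ref{thm:BDIntro} extends to all closed hyperbolic $2$--orbifolds that contain a nonempty geodesic lamination, whether they are orientable or not.

The idea of the proofs is the following. Each completion of $\lambda$ gives a linear structure on $\Hit(S)$, and a linear structure is determined by its Euler vector field. We average these vector fields and linearize the average, using \cite{BLM, Mei}. Gupta's convexity theorem \cite{Gup} shows that the linearization is defined on all of $\Hit(S)$. The main difficulty is to determine its image, because an average over infinitely many completions might have orbits that escape in finite time. We correct this in \S\ref{subsect:Slow}, using the action of the Weyl group on Fock--Goncharov coordinates.

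Our coordinates are therefore defined by limits along a flow, and not by closed formulas. The map $\Psi_\lambda$ involves no choice when $\lambda$ fills, but in general it depends on auxiliary partitions of unity. We do not decide whether the full group $\Mod(S,\lambda)$ can be linearized in the low genus cases left between Theorems~\ref{thm:Linear} and~\ref{thm:Obstruction}.

\section{Maximal geodesic laminations}
\label{sect:Maximal}

This section collects what we need about a maximal geodesic lamination $\Delta$. Laminations are drawn in an auxiliary hyperbolic metric. For $t\in\R^{n-1}$, we write
$$
t^*=(t_{n-1},\dots,t_1),\qquad \bar t=\sum_{a=1}^{n-1}w_at_a\in\R,\qquad\text{where } w_a=\frac{6a(n-a)}{n(n^2-1)}.
$$
The weights $w_a$ add up to $1$.

\subsection{Triangle invariants and shearing cycles}
\label{subsect:BD}

A Hitchin homomorphism $\rho$ has a continuous equivariant positive flag curve $\F_\rho$, defined on $\partial_\infty\widetilde S$ \cite{Lab1, FG}. The flags at the endpoints of an oriented geodesic $g$ split $\R^n$ into lines $L_1(g)$, \dots, $L_n(g)$.

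For two leaves $g$, $g'$ of $\widetilde\Delta$, oriented in parallel, the \emph{slithering map} $\Sigma_{gg'}$ of \cite[\S5.1]{BD} sends each $L_a(g')$ to $L_a(g)$. If $g$ and $g'$ are asymptotic, it is the unique unipotent map with this property. In general, it is the ordered product of the unipotent maps $\Sigma_T$ so associated to the triangles $T$ of $\widetilde S-\widetilde\Delta$ separating $g$ from $g'$, and $\sum_T\Vert\Sigma_T-\mathrm{Id}\Vert<\infty$.

The \emph{triangle invariants} $\tau$ of $\rho$ are the logarithms of the triple ratios of the flags at the vertices of each triangle. Now let $T$, $T'$ be distinct triangles, with sides $g$, $g'$ facing each other and with opposite vertices $z$, $z'$. Orient $g$ to the left as seen from $T$, from $y$ to $x$. The \emph{shear} $\sigma(T,T')\in\R^{n-1}$ lists the logarithms of the double ratios of
$$
\bigl(\F_\rho(x),\ \F_\rho(y),\ \F_\rho(z),\ \Sigma_{gg'}\F_\rho(z')\bigr).
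$$
If the last flag is moved by a map with eigenvalue $m_a$ on $L_a(g)$, the $a$--th double ratio is multiplied by $m_a/m_{a+1}$.

These invariants are $\pi_1(S)$--invariant and satisfy the following linear relations. The $\tau$ obey the rotation symmetry of triple ratios, $\sigma(T',T)=\sigma(T,T')^*$, and when $T'$ separates $T$ from $T''$ the difference $\sigma(T,T'')-\sigma(T,T')-\sigma(T',T'')$ is an explicit linear function of the triangle invariants of $T'$. Let $V_\Delta$ be the vector space of pairs $(\tau,\sigma)$ with these properties, and let $\Phi_\Delta\colon\Hit(S)\to V_\Delta$ be the resulting map. Each component $\sigma_a$ defines a relative homology class $[\sigma_a]$ in a train track neighborhood of the orientation cover $\widehat\Delta$ \cite[\S4]{BD}.

For an oriented closed curve $\gamma$, let $\ell_a(\gamma)$ be the logarithm of the ratio between the $a$--th and $(a+1)$--th eigenvalues of $\rho(\gamma)$. This extends to transverse measures $\mu$ for orientation covers of geodesic laminations \cite{Dre1}. Reversing orientations exchanges $\ell_a$ and $\ell_{n-a}$. We regard $\ell_a(\gamma)$ and $\ell_a(\mu)$ as functions on $\Hit(S)$.

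\begin{thm}[{\cite[Theorems 0.4 and 7.5]{BD}, \cite{MMMZ}}]
\label{thm:BD}
For every transverse measure $\mu$ for $\widehat\Delta$, the length $\ell_a(\mu)$ is the intersection number $[\mu]\cdot[\sigma_a]$. The map $\Phi_\Delta$ is a real analytic diffeomorphism onto the cone $P_\Delta\subset V_\Delta$ where these linear forms are positive for all $a$ and all $\mu\neq0$. \qed
\end{thm}

Up to scaling there are only finitely many ergodic measures, so $P_\Delta$ is polyhedral. By the symmetries of triple and double ratios, a mapping class $k$ induces a linear isomorphism $k\colon V_\Delta\to V_{k\Delta}$ with $\Phi_{k\Delta}\circ k=k\circ\Phi_\Delta$.

For $m\in\T(S)$ the flag curve is the Veronese curve. Its triple ratios are $1$, its double ratios are cross-ratios, and its slithering maps come from $\mathrm{PGL}_2(\R)$. By the case $n=2$ of Theorem~\ref{thm:BD}, it follows that
$$
\Phi_\Delta\bigl(\T(S)\bigr)=P_\Delta\cap V_\Delta^F,\qquad\text{where } V_\Delta^F=\{\tau=0,\ \sigma_1=\dots=\sigma_{n-1}\}.
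$$

\subsection{The symplectic form}

Set $C_{ab}=\min(a,b)\bigl(n-\max(a,b)\bigr)$. This matrix is $n$ times the inverse of the Cartan matrix, and $\sum_aC_{ab}=\frac n2b(n-b)$.

\begin{thm}[Bonahon--S\"ozen--Zeybek]
\label{thm:BSZ}
The form $\omega$ is constant in the coordinates $\Phi_\Delta$. For two vectors $(0,\alpha)$ and $u=(\tau,\sigma)$ of $V_\Delta$, and up to a universal sign,
$$
\omega\bigl((0,\alpha),u\bigr)=\sum_{a,b}C_{ab}\,[\alpha_a]\cdot[\sigma_b].
$$
\end{thm}

\begin{proof}
This is a rewriting of \cite[Theorem 1]{BSZ}. At a switch $s$ of a trivalent train track carrying $\Delta$, let $l_s$, $r_s$ be the left and right incoming branches and let $o_s$ be the outgoing branch. After use of the switch relations, their formula for our two vectors becomes
$$
\sum_{a,b}C_{ab}\sum_s\Bigl[\alpha_a(l_s)\bigl(\sigma_b(o_s)-\sigma_b(l_s)\bigr)-\alpha_a(r_s)\bigl(\sigma_b(o_s)-\sigma_b(r_s)\bigr)\Bigr].
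$$
In the orientation cover, compute $[\alpha_a]\cdot[\sigma_b]$ twice, by pushing the cycle $\alpha_a$ off the train track to the left and then to the right. All crossings occur near the switches, and at each switch the two counts add up to the above bracket, up to a universal sign. The two lifts of $s$ give the brackets with indices $(a,b)$ and $(n-a,n-b)$. The result follows since $C_{n-a,n-b}=C_{ab}$.
\end{proof}

\subsection{Convexity of length functions}

For a closed curve $\gamma$, set $\bar\ell_\gamma=\sum_aw_a\ell_a(\gamma)$. On $\T(S)$ this is the hyperbolic length of $\gamma$. A \emph{length sum} is a finite linear combination of functions $\bar\ell_\gamma$ with positive coefficients.

Write $\mathfrak{sl}_n(\R)=\mathfrak s\oplus\mathfrak s^\perp$, where $\mathfrak s$ is the image of $\mathfrak{sl}_2(\R)$ and the orthogonal is taken for the trace form. At $m\in\T(S)$, the space $T_m\Hit(S)=H^1(S;\mathfrak{sl}_n(\R))$ splits accordingly as the sum of $T_m\T(S)=H^1(S;\mathfrak s)$ and $N_m=H^1(S;\mathfrak s^\perp)$.

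\begin{lem}
\label{lem:Convex}
\begin{enumerate}
\item Each $\bar\ell_\gamma$ is convex on every cone $P_\Delta$.
\item For $m\in\T(S)$, the differential $d_m\bar\ell_\gamma$ vanishes on $N_m$.
\item There are length sums that are proper on $\Hit(S)$, and every such sum is strictly convex on every $P_\Delta$.
\item Every $m\in\T(S)$ is the minimum of a proper length sum.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x_1>\dots>x_n$ be the logarithms of the eigenvalues of $\rho(\gamma)$, normalized to have sum $0$. Then
\begin{equation}
\label{eqn:Weights}
\sum_aa(n-a)\ell_a(\gamma)=\sum_i(n+1-2i)x_i=2\sum_{k=1}^{n-1}(x_1+\dots+x_k).
\end{equation}
Gupta \cite[\S5]{Gup} proves that each $x_1+\dots+x_k$ is convex on $P_\Delta$. (If the axis of $\gamma$ is a leaf, it is linear by Theorem~\ref{thm:BD}.) This gives (1).

The derivative of \eqref{eqn:Weights} along a cocycle $\xi$ is $\tr\bigl(H\xi(\gamma)\bigr)$, where $H$ has eigenvalue $n+1-2i$ on the $i$--th eigenline of $\rho(\gamma)$. At a point of $\T(S)$ we have $H\in\mathfrak s$, which gives (2).

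For (3) we use the following consequence of \cite{Pro, RS}.
\begin{itemize}
\item[$(*)$] A finitely generated group has a finite subset $A$ such that every sequence of homomorphisms to $\mathrm{SL}_n(\R)$ with bounded traces on $A$ has, after conjugation, a convergent subsequence.
\end{itemize}
Hitchin homomorphisms lift to $\mathrm{SL}_n(\R)$ and form a closed set, and a bound on $\bar\ell_\gamma$ bounds the trace of $\rho(\gamma)$. So $F=\sum_{\gamma\in A}\bar\ell_\gamma$ is proper. If a proper length sum were affine on a segment, it would by analyticity be affine on the whole intersection of $P_\Delta$ with a line. This is impossible because it tends to $+\infty$ at both ends.

Finally, every nonzero vector of $T_m\T(S)$ increases the length of some closed curve \cite[\S5]{Thu}. The convex cone generated by the $d_m\bar\ell_\gamma$ is therefore all of $T_m^*\T(S)$. We can thus add a length sum to $F$ so that its differential vanishes on $T_m\T(S)$. By (2) the point $m$ is then critical, and by (1) it is the minimum.
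\end{proof}

\section{Shapes and shears}
\label{sect:Shapes}

From now on, $\lambda$ is a nonempty geodesic lamination. We replace each component of $S-\lambda$ by its metric completion, a surface with geodesic boundary that may have spikes and closed boundary components.

\subsection{Coordinates for shapes}
\label{subsect:Shapes}

A completion $\Delta$ of $\lambda$ is given by an ideal triangulation of $S-\lambda$, whose vertices are the spikes and the closed boundary components, together with a direction of spiraling at each closed boundary component. In particular, completions exist. The added leaves carry no transverse measure, so $P_\Delta$ is the subset of $V_\Delta$ where $\ell>0$.

Let $r_\Delta\colon V_\Delta\to\R^D$ be the linear map that lists the triangle invariants and the shears across the added leaves. These are the Fock--Goncharov coordinates of $S-\lambda$ for the triangulation. In a component $Q$ of $\widetilde S-\widetilde\lambda$, they determine the flags at the vertices of all triangles up to a projective map \cite{FG}, and these vertices are dense in the ideal boundary $\partial_\infty Q$. Therefore two characters have the same shape exactly when $r_\Delta\circ\Phi_\Delta$ takes the same value on them.

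The whole space $\R^D$ parametrizes positive framed local systems on $S-\lambda$. At a closed boundary component, the framing is a flag invariant under the monodromy, and it orders the eigenvalues. We need the following facts.

\begin{thm}[{\cite[\S\S9--10]{FG}, \cite[\S11]{GS}}]
\label{thm:FG}
\begin{enumerate}
\item A flip of the triangulation acts on the exponentials of the coordinates by subtraction-free rational functions. So does the change of framing that permutes the order of the eigenvalues at a closed boundary component.
\item For a closed curve $\gamma$ in $S-\lambda$, the monodromy $\rho(\gamma)$ has a representative of determinant $1$ for which each $\tr\Lambda^k\rho(\gamma)$ is a finite sum of exponentials of linear forms on $\R^D$.
\item For a closed boundary component, the logarithms of the eigenvalues, ordered by the framing, are linear forms on $\R^D$. \qed
\end{enumerate}
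\end{thm}

\begin{cor}
\label{cor:Lipschitz}
For two completions $\Delta$ and $\Delta'$, there is a smooth map $R\colon\R^D\to\R^D$ with bounded derivative such that $r_{\Delta'}\circ\Phi_{\Delta'}=R\circ r_\Delta\circ\Phi_\Delta$.
\end{cor}

\begin{proof}
Any two ideal triangulations are related by flips \cite{Hat}, and reversing a direction of spiraling reverses the order of the eigenvalues. In logarithmic coordinates, a subtraction-free rational function has bounded derivative.
\end{proof}

\subsection{Shearing along $\lambda$}
\label{subsect:Shears}

Let $\CC(\lambda)$ be the space of $\pi_1(S)$--invariant functions $\alpha(Q,Q')\in\R^{n-1}$ of two components of $\widetilde S-\widetilde\lambda$ such that
$$
\alpha(Q,Q)=0,\qquad\alpha(Q',Q)=\alpha(Q,Q')^*,\qquad\alpha(Q,Q'')=\alpha(Q,Q')+\alpha(Q',Q''),
$$
where the last relation is required when $Q'$ separates $Q$ from $Q''$. For any maximal lamination $\Delta\supset\lambda$, we embed $\CC(\lambda)$ in $V_\Delta$ by setting $\tau=0$ and $\sigma(T,T')=\alpha(Q,Q')$ for $T\subset Q$, $T'\subset Q'$.

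\begin{prop}
\label{prop:Shear}
Let $\rho$ and $\rho'$ have the same shape, and let $\Delta$ be any maximal lamination containing $\lambda$. Then $\Phi_\Delta(\rho')-\Phi_\Delta(\rho)$ belongs to $\CC(\lambda)$ and is independent of $\Delta$.
\end{prop}

\begin{proof}
For each component $Q$, let $A_Q\in\PGL$ be such that $\F_{\rho'}=A_Q\circ\F_\rho$ on $\partial_\infty Q$. Use primes for the objects associated to $\rho'$. Clearly $\tau'=\tau$, and $\sigma'(T,T')=\sigma(T,T')$ when $T$ and $T'$ lie in the same $Q$.

Let $Q\neq Q'$ have facing sides $g$, $g'$. The projective map
$$
M=A_Q^{-1}\,\Sigma'_{gg'}\,A_{Q'}\,\Sigma_{gg'}^{-1}
$$
respects each line $L_a(g)$, with some eigenvalue $m_a$. Let $T\subset Q$ and $T'\subset Q'$ be triangles with facing sides $f$, $f'$. The map $\Sigma_{fg}$ involves only flags at points of $\partial_\infty Q$, so $\Sigma'_{fg}=A_Q\Sigma_{fg}A_Q^{-1}$. Similarly $\Sigma'_{g'f'}=A_{Q'}\Sigma_{g'f'}A_{Q'}^{-1}$. Since $\Sigma_{ff'}=\Sigma_{fg}\Sigma_{gg'}\Sigma_{g'f'}$, we obtain
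$$
A_Q^{-1}\,\Sigma'_{ff'}\,A_{Q'}=\bigl(\Sigma_{fg}M\Sigma_{fg}^{-1}\bigr)\,\Sigma_{ff'}.
$$
Hence $\sigma'_a(T,T')-\sigma_a(T,T')=\log(m_a/m_{a+1})$. This depends only on $Q$ and $Q'$, and it is additive because $\tau'=\tau$. It therefore defines an element $\alpha\in\CC(\lambda)$.

The vector $\alpha(Q,Q')$ depends on $\Delta$ only through $\Sigma_{gg'}$ and $\Sigma'_{gg'}$. Suppose first that every component separating $Q$ from $Q'$ does so along two asymptotic sides. Group the factors of the infinite product $\Sigma_{gg'}$ according to these components, which is allowed by absolute convergence. Each group is the unipotent map associated to two asymptotic leaves of $\widetilde\lambda$. So $\Sigma_{gg'}$ and $\Sigma'_{gg'}$ are independent of $\Delta$ in this case.

In general, the distance between non-asymptotic sides of a component is bounded from below. A geodesic arc from $Q$ to $Q'$ therefore crosses only finitely many components between non-asymptotic sides, and additivity reduces the problem to the first case.
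\end{proof}

For a completion $\Delta$, the map $r_\Delta$ vanishes on $\CC(\lambda)$. The proposition gives the reverse inclusion, so
\begin{equation}
\label{eqn:Kernel}
\ker r_\Delta=\CC(\lambda).
\end{equation}
We define $\Sh_\alpha\rho=\Phi_\Delta^{-1}\bigl(\Phi_\Delta(\rho)+\alpha\bigr)$ whenever $\Phi_\Delta(\rho)+\alpha\in P_\Delta$. By Proposition~\ref{prop:Shear}, $\Sh_\alpha$ is the translation by $\alpha$ in the coordinates of every maximal lamination containing $\lambda$. These deformations are Dreyer's cataclysms \cite{Dre2}. We also write $\alpha$ for the vector field generating $t\mapsto\Sh_{t\alpha}$.

\subsection{Fuchsian and normal directions}

Let $\Delta\supset\lambda$ be maximal, and let $V_\Delta^N$ be the $\omega$--orthogonal of $V^F_\Delta$. Since $\omega$ is constant, $V_\Delta^N=d_m\Phi_\Delta(N_m)$ for every $m\in\T(S)$. Write $u=u^F+u^N$ for the decomposition of $u\in V_\Delta^F\oplus V_\Delta^N$. Let $\bar\ell$ be the list obtained from $\ell$ by replacing each entry $\ell_a(\mu)$ with $\sum_bw_b\ell_b(\mu)$.

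A transverse measure $\mu$ for $\widehat\lambda$ and a vector $t\in\R^{n-1}$ define an element $\alpha_{\mu,t}\in\CC(\lambda)$ by
$$
\alpha_{\mu,t}(Q,Q')=\mu(Q,Q')\,t+\mu(Q',Q)\,t^*.
$$
Here $\mu(Q,Q')$ is the mass of the leaves separating $Q$ from $Q'$, oriented to the left as seen from $Q$. Theorems~\ref{thm:BD} and \ref{thm:BSZ} give the equality of linear forms
\begin{equation}
\label{eqn:Duality}
\omega(\alpha_{\mu,t},\,\cdot\,)=\pm2\sum_{a,b}C_{ab}\,t_a\,\ell_b(\mu).
\end{equation}

\begin{lem}
\label{lem:Split}
\begin{enumerate}
\item The map $\ell$ vanishes on the $\omega$--orthogonal $\CC(\lambda)^\perp$.
\item For $\alpha\in\CC(\lambda)$, we have $\alpha^F=(\bar\alpha,\dots,\bar\alpha)$. In particular $\alpha^F$ and $\alpha^N$ belong to $\CC(\lambda)$ and are independent of $\Delta$.
\item We have $\ell(u^F)=\bar\ell(u)$. If $u\in P_\Delta$, then $u^F\in P_\Delta$.
\item For $u\in P_\Delta$ and a closed curve $\gamma$,
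$$
d_u\bar\ell_\gamma(u^N)\geq\bar\ell_\gamma(u)-\bar\ell_\gamma(u^F)\geq0.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) follows from \eqref{eqn:Duality}, since $C$ is invertible. If $u\in V_\Delta^F$, Theorem~\ref{thm:BSZ} shows that $\omega(\alpha,u)$ is a multiple of $[\bar\alpha]\cdot[\sigma_1]$. So $\alpha-(\bar\alpha,\dots,\bar\alpha)\in V_\Delta^N$, which is (2).

For $t=(1,\dots,1)$ we have $\alpha_{\mu,t}\in V_\Delta^F$, and \eqref{eqn:Duality} shows that $\bar\ell$ vanishes on $V_\Delta^N$. Since $\ell=\bar\ell$ on $V_\Delta^F$, this proves the formula in (3). Applying it to the transverse measures of $\widehat\Delta$ gives the second assertion. Finally, (4) follows from Lemma~\ref{lem:Convex}(1--2) on the segment from $u^F$ to $u$.
\end{proof}

\subsection{The parameter space}
\label{subsect:Model}

For a completion $\Delta$, set
$$
J_\Delta(m,v)=\Phi_\Delta(m)+d_m\Phi_\Delta(v).
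$$
By Lemma~\ref{lem:Split}(3), this is a diffeomorphism from $\PP(\lambda)$ to $P_\Delta$. It sends each fiber of $\PP(\lambda)\to\T(\lambda)$ to the intersection of $P_\Delta$ with an affine subspace where $r_\Delta(u^F)$ is constant.

\begin{prop}
The affine structure so defined on the fibers, and the translations by elements of $\CC(\lambda)$, are independent of the completion $\Delta$.
\end{prop}

\begin{proof}
If $\Theta=\Phi_{\Delta'}\circ\Phi_\Delta^{-1}$, then
$$
J_{\Delta'}\circ J_\Delta^{-1}(u)=\Theta(u^F)+d_{u^F}\Theta(u^N).
$$
Since $\Theta(u+\alpha)=\Theta(u)+\alpha$, the differential $d_{u^F}\Theta$ fixes each $\alpha\in\CC(\lambda)$ and depends only on the shape of $u^F$. The statement now follows from \eqref{eqn:Kernel} and Lemma~\ref{lem:Split}(2).
\end{proof}

In other words, $\PP(\lambda)$ is obtained by identifying the cones $P_\Delta$ of all completions, through the first order expansions of the coordinate changes along $\T(S)$.

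\section{Euler vector fields}
\label{sect:Euler}

A smooth vector field $X$ on a manifold $M$ is \emph{Euler-like} along a closed submanifold $M_0$ if it vanishes on $M_0$ and if, at each $m\in M_0$, its derivative is a projection with kernel $T_mM_0$. The images of these projections form a vector bundle $N\to M_0$. We write $X^t$ for the flow of $X$. The \emph{basin} of $X$ is the set of points $x$ such that $X^{-t}(x)$ converges to a point of $M_0$ as $t\to+\infty$.

\begin{prop}
\label{prop:Euler}
The basin is open. For $x$ in the basin, there is a unique $\Psi(x)=(m,v)\in N$ such that, in local coordinates,
\begin{equation}
\label{eqn:Asymptotic}
X^{-t}(x)=m+\E^{-t}v+O(\E^{-2t}).
\end{equation}
The map $\Psi$ is a diffeomorphism from the basin to an open neighborhood of the zero section, and it conjugates $X^t$ to $(m,v)\mapsto(m,\E^tv)$. If $M_0$ is a point and $X$ is real analytic, $\Psi$ is real analytic.
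\end{prop}

\begin{proof}
By \cite[Proposition 2.7]{BLM} or \cite[Theorem 3.2]{Mei}, a neighborhood of $M_0$ can be identified to a fiberwise star-shaped neighborhood of the zero section, by a map that is the identity to first order along $M_0$, so that $X$ generates the fiberwise dilations. In the analytic case this is Poincar\'e's linearization theorem, which applies because all eigenvalues are $1$. The identification extends to the basin by the formula $\Psi=\E^t\,\Psi\circ X^{-t}$.
\end{proof}

Note that $(m,v)$ belongs to the image of $\Psi$ as soon as, for some small $\epsilon>0$, the orbit of $\Psi^{-1}(m,\epsilon v)$ exists up to time $\log(1/\epsilon)$. We will check this with the following criterion.

\begin{lem}
\label{lem:Continue}
Let $\Delta$ be a completion of $\lambda$. Let $X$ be a smooth vector field on $P_\Delta$ such that $X(u+\alpha)=X(u)+A\alpha$ for $\alpha\in\CC(\lambda)$, where $A$ is a linear map. Consider an orbit $u(t)$ over a bounded time interval. If $r_\Delta(u(t))$ is bounded and $\ell(u(t))$ stays in a compact subset of the open positive orthant, then $u(t)$ stays in a compact subset of $P_\Delta$.
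\end{lem}

\begin{proof}
Write $u=y+z$, where $z\in\CC(\lambda)\cap\ker\ell$ and where $y$ lies in a fixed complementary subspace. By \eqref{eqn:Kernel}, the map $(r_\Delta,\ell)$ is injective on that subspace. So $y(t)$ is bounded, and it stays in a compact subset of $P_\Delta$ because $\ell(y)=\ell(u)$. Then $X(u)=X(y)+Az=O(1+\Vert u\Vert)$, and $u(t)$ is bounded by Gr\"onwall's inequality. The hypothesis on $\ell$ keeps it away from the boundary of $P_\Delta$.
\end{proof}

\section{Linear parametrizations}
\label{sect:Linear}

We now prove Theorem~\ref{thm:Linear}. Let $\mathcal D$ be a nonempty finite $K$--invariant set of completions. The first step follows the convexity approach to the Nielsen realization problem \cite{Ker, BBFS}.

\begin{lem}
\label{lem:Center}
There is a metric $m\in\T(S)$ whose shape is fixed by $K$.
\end{lem}

\begin{proof}
A finite index subgroup of $K$ fixes a completion and each spike of its complement, and therefore fixes every shape. So $K$ acts on $\T(\lambda)$ through a finite group $\overline K$.

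Let $F$ be a proper length sum. For $b\in\T(\lambda)$, let $f(b)$ be the minimum of $F$ over the hyperbolic metrics of shape $b$. The function $f$ is positive and proper. By Lemma~\ref{lem:Convex}(3), it is strictly convex in the coordinates $r_\Delta$ of every completion. The same then holds for each $f\circ k$, so $\sum_{k\in\overline K}f\circ k$ has a unique minimum. This minimum is fixed by $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Linear}]
Take $m$ as in Lemma~\ref{lem:Center}. Let $E^m_\Delta$ be the vector field on $\Hit(S)$ that is given by $u\mapsto u-\Phi_\Delta(m)$ in the coordinates $\Phi_\Delta$, and let $X$ be the average of the $E_\Delta^m$ over $\Delta\in\mathcal D$. It is real analytic and Euler-like along $\{m\}$.

\smallskip
\noindent\textsc{Step 1.} The basin of $X$ is all of $\Hit(S)$.

Let $F$ be a proper length sum with minimum at $m$. By convexity, $dF(E_\Delta^m)\geq F-F(m)$ for every $\Delta$, and so $dF(X)\geq F-F(m)$. A backward orbit thus stays in a compact set, and $F-F(m)$ tends to $0$ along it. Since the minimum is unique, the orbit converges to $m$.

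Proposition~\ref{prop:Euler} now gives a real analytic open embedding $\Psi$ of $\Hit(S)$ in $V=T_m\Hit(S)$.

\smallskip
\noindent\textsc{Step 2.} Shears, lengths and the symplectic form.

Each $E_\Delta^m$, and therefore $X$, satisfies
$$
X(u+\alpha)=X(u)+\alpha,\qquad d\ell(X)=\ell-\ell(m),\qquad\mathcal L_X\omega=2\omega.
$$
By Proposition~\ref{prop:Shear}, the first relation has the same meaning in the coordinates of every completion. Integrating and using \eqref{eqn:Asymptotic}, we obtain
$$
\Psi\circ\Sh_\alpha=\Psi+\alpha,\qquad\ell=\ell(m)+d_m\ell\circ\Psi.
$$
The third relation says that the coefficients of $\Psi_*\omega$ are invariant under dilations. They are continuous at $0$, so they are constant.

\smallskip
\noindent\textsc{Step 3.} The image of $\Psi$ is the set of $v$ with $\ell(m)+d_m\ell(v)>0$.

One inclusion follows from Step 2. Conversely, let $v$ satisfy this inequality, and follow the orbit of $\Psi^{-1}(\epsilon v)$ for a time at most $\log(1/\epsilon)$. Then $\ell$ stays in the segment joining $\ell(m)$ to $\ell(m)+d_m\ell(v)$. Fix $\Delta_0\in\mathcal D$. In its own coordinates, $E_\Delta^m$ moves $r_\Delta$ with velocity $r_\Delta-r_\Delta(m)$. Corollary~\ref{cor:Lipschitz} therefore gives
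$$
dr_{\Delta_0}(X)=O(1+\Vert r_{\Delta_0}\Vert),
$$
so $r_{\Delta_0}$ stays bounded. By Lemma~\ref{lem:Continue}, the orbit exists up to time $\log(1/\epsilon)$.

\smallskip
\noindent\textsc{Step 4.} The choice of the origin.

Let $R$ be the average over $\Delta\in\mathcal D$ of the vector fields given by $u\mapsto u$ in the coordinates $\Phi_\Delta$. Set $v_0=R(m)$ and $\Phi=\Psi+v_0$. Since $d_m\ell(v_0)=\ell(m)$, we have $\ell=d_m\ell\circ\Phi$. This proves (1), (2) and (4).

Let $k\in K$. Then $km=\Sh_\alpha m$ for some $\alpha\in\CC(\lambda)$. Both $k$ and $\Sh_\alpha$ send $X$ to the average of the fields $E_\Delta^{km}$. So $\Sh_{-\alpha}\circ k$ fixes $m$ and respects $X$. If $A$ is its derivative at $m$, it follows from \eqref{eqn:Asymptotic} that $\Psi\circ k=A\circ\Psi+\alpha$ near $m$, and therefore everywhere by analyticity. The field $R$ is $K$--invariant and satisfies $R(u+\alpha)=R(u)+\alpha$, which gives $Av_0=v_0+\alpha$. Hence $\Phi\circ k=A\circ\Phi$, proving (3).
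\end{proof}

\begin{rem}
Replacing $m$ by another metric $\Sh_\alpha m$ of the same shape only composes $\Phi$ with the linear map $d_m\Sh_\alpha$. If $\lambda$ fills, we can let $\mathcal D$ consist of all completions. If in addition some hyperbolic metric makes all the polygons of $S-\lambda$ regular, we can use that shape, and then $\Phi$ involves no choice. For maximal $\lambda$, it is the map of Theorem~\ref{thm:BD}.
\end{rem}

\section{The shear-shape parametrization}
\label{sect:Main}

This section proves Theorem~\ref{thm:Main}. There is now no invariant shape in general, so we linearize along all of $\T(S)$ instead of at a point.

We will average over infinite groups. If a discrete group $\Gamma$ acts properly on a manifold, there is a smooth function $\psi\geq0$ such that the $\psi\circ k$, with $k\in\Gamma$, form a locally finite partition of unity. The \emph{average} of a section $\xi$ of an equivariant vector bundle is the invariant section $\sum_k(\psi\circ k)\,k^*\xi$.

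\subsection{Cutting off the crowns}

In a component of $S-\lambda$ that is not a polygon, each cycle of spikes is homotopic to a simple closed geodesic \cite[\S4]{CB}. Let $\delta_1$, \dots, $\delta_p$ be those of these geodesics that are not in $\lambda$, with arbitrary orientations, and set $\lambda^+=\lambda\cup\delta_1\cup\dots\cup\delta_p$. Each component of $S-\lambda^+$ is a polygon, a compact surface, or a \emph{crown}, namely an annulus bounded by a closed geodesic and a cycle of spikes. Note that $\Mod(S,\lambda)\subset\Mod(S,\lambda^+)$ and $\CC(\lambda)\subset\CC(\lambda^+)$.

\begin{lem}
\label{lem:Crowns}
If Theorem~{\upshape\ref{thm:Main}} holds for $\lambda^+$, it holds for $\lambda$.
\end{lem}

\begin{proof}
It suffices to find a diffeomorphism $\PP(\lambda^+)\to\PP(\lambda)$ that commutes with $\Mod(S,\lambda)$ and with the translations by $\CC(\lambda)$, and that preserves $\ell(m)+d_m\ell(v)$. Here $\ell$ refers to $\lambda$.

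Let $B=\{(y_1,\dots,y_p)\in(\R^{n-1})^p;\ \bar y_i=0\}$. By Lemma~\ref{lem:Convex}(2), the differentials $d_m\ell_a(\delta_i)$ define a linear map $e_m\colon N_m\to B$. Let $l_i$ be the length of $\delta_i$ for the metric $m$. Then $\PP(\lambda^+)$ is the subset of $\PP(\lambda)$ where $e_m(v)$ belongs to $B_m=\{y\in B;\ l_i+y_{ia}>0\}$. The formula
$$
f_m(y)_{ia}=\log(l_i+y_{ia})-\sum_bw_b\log(l_i+y_{ib})
$$
defines a diffeomorphism $f_m\colon B_m\to B$.

We claim that $e_m$ is surjective on $\mathcal K_m=N_m\cap\CC(\lambda)^\perp$. Work in the coordinates of a completion $\Delta$ of $\lambda^+$. By \eqref{eqn:Duality}, the composition of $e_m$ with a nonzero linear form on $B$ can be written $\omega(\beta,\cdot)$, with $\beta=\sum_i\alpha_{\delta_i,t_i}$. Some $t_i$ is not a multiple of $(1,\dots,1)$, as otherwise the form would vanish on $B$. So $\beta^N$ is nonzero across $\delta_i$. If $\omega(\beta,\cdot)$ vanished on $\mathcal K_m$, we would have $\beta\in V_\Delta^F+\CC(\lambda)$, hence $\beta^N\in\CC(\lambda)$. But the elements of $\CC(\lambda)$ vanish across $\delta_i$. This proves the claim.

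In the coordinates of a completion of $\lambda$, the subspace $\mathcal K_m$ is constant, while $e_m$ and $f_m$ depend only on the shape of $m$ for $\lambda$. So $e\colon\mathcal K\to B$ is a surjection of vector bundles over $\T(\lambda)$. An element of $\Mod(S,\lambda)$ that is isotopic to the identity on $S-\lambda$ preserves $\omega$ and the shape coordinates, so it acts trivially on $\CC(\lambda)^\perp$ by \eqref{eqn:Kernel}. The quotient by these elements is a group of mapping classes of $S-\lambda$, and it acts properly on $\T(\lambda)$. By averaging, we obtain an equivariant right inverse $s_m\colon B\to\mathcal K_m$ of $e_m$ that depends only on the shape of $m$.

The map
$$
(m,v)\longmapsto\Bigl(m,\ v+s_m\bigl(f_m(e_m(v))-e_m(v)\bigr)\Bigr)
$$
preserves $d_m\ell(v)$ by Lemma~\ref{lem:Split}(1). It is a diffeomorphism from $\PP(\lambda^+)$ to $\PP(\lambda)$, whose inverse is given by the same formula with $f_m^{-1}$ in place of $f_m$. It is equivariant, and it commutes with translations because $e_m$ vanishes on $\CC(\lambda)\cap N_m$.
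\end{proof}

For the rest of this section, we assume that $\lambda=\lambda^+$.

\subsection{The compact components}

Let $Z$ be the disjoint union of the compact components of $S-\lambda$. Let $H$ be the set of restrictions to $Z$ of the characters of $\Hit(S)$, and let $\Gamma$ be the group of isotopy classes of homeomorphisms of $Z$ induced by $\Mod(S,\lambda)$. If $Z$ is empty, $H$ is a point and $\Gamma$ is trivial.

For a completion $\Delta$, let $q\colon V_\Delta\to\R^d$ list those coordinates of $r_\Delta$ that belong to $Z$. This identifies $H$ to the open convex subset $q(P_\Delta)$ of the vector space $q(V_\Delta)$. We also write $q$ for the restriction map $\Hit(S)\to H$.

Let $c$ be the list of the lengths $\ell_a$ of the oriented boundary components of $Z$, and define $\bar c$ from $c$ as we defined $\bar\ell$ from $\ell$. The entries of $c$ are among those of $\ell$, and $\Gamma$ permutes them. By Theorem~\ref{thm:FG}(3), $c$ extends to a linear map on $\R^d$.

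\begin{lem}
\label{lem:Saturated}
The subspace $(\ker q)^\perp$ of $V_\Delta$ is contained in $\ker\ell$, and its image under $q$ contains the kernel of $c$ in $\R^d$. In particular, $H=c^{-1}\bigl(c(H)\bigr)$ in $\R^d$.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:Split}(1), since $\CC(\lambda)\subset\ker q$.

At a point of $H$, the tangent space of $\R^d$ is $H^1(Z;\mathfrak{sl}_n(\R))$. The boundary monodromies have distinct eigenvalues, so $\ker c$ consists of the classes that vanish on $\partial Z$. Such a class comes from a class $\eta$ with compact support in the interior of $Z$. Extend $\eta$ by zero to a class of $H^1(S;\mathfrak{sl}_n(\R))$. Its cup product with any class vanishing on $Z$ is zero, so this extension lies in $(\ker q)^\perp$.

The last assertion holds because $P_\Delta$ is invariant under translation by $\ker\ell$.
\end{proof}

Suppose that $Z$ is nonempty. Let $F_0$ be the sum of the $\bar\ell_\gamma$ over a finite family of closed curves of $Z$. We require this family to fill each component of $Z$, and to contain a set $A$ as in $(*)$ for each component. Define
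$$
h=\inf_{k\in\Gamma}F_0\circ k\colon H\to\R.
$$

\begin{lem}
\label{lem:Proper}
The action of $\Gamma$ on $H$ is proper. The function $h$ is locally the minimum of finitely many $F_0\circ k$, and in particular it is continuous and positive. A subset of $H$ on which $h$ is bounded and $c$ stays in a compact subset of $c(H)$ is contained in the $\Gamma$--orbit of a compact set.
\end{lem}

\begin{proof}
A compact subset of $H$ lies in the image of a compact subset of $P_\Delta$. On it, Lemma~\ref{lem:Split}(4) bounds every $\bar\ell_\gamma$ from below by a fixed positive multiple of the length of $\gamma$ in the auxiliary metric. Since our curves fill $Z$, only finitely many $F_0\circ k$ can take values below a given bound on this compact set. This proves the first two assertions.

For the last one, it suffices to show that $(F_0,c)\colon H\to\R\times c(H)$ is proper. Take a sequence in $H$ along which $F_0$ is bounded and $c$ converges in $c(H)$. By $(*)$, a subsequence converges after conjugation, on each component of $Z$, to a homomorphism whose boundary monodromies have distinct positive eigenvalues. This condition on the boundary is open, and the homomorphisms from a free group form a manifold. So the limit can be deformed to a Fuchsian homomorphism while keeping this condition. By \cite[Theorem 9.1]{LM}, such a homomorphism has a positive equivariant flag curve. Its Fock--Goncharov coordinates are therefore defined, and the subsequence converges in $\R^d$. The limit lies in $H$ by Lemma~\ref{lem:Saturated}.
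\end{proof}

\subsection{Averaging over all completions}

Fix a completion $\Delta_0$. Polygons and crowns have finitely many ideal triangulations, so the number $M$ of completions that agree with $\Delta_0$ on $Z$ is finite. Let $\psi$ be an averaging function for the action of $\Gamma$ on $H$. For a completion $\Delta$, set
$$
\phi_\Delta=\frac1M\sum_k\psi\circ k\circ q,
$$
where the sum is over the $k\in\Gamma$ that send $\Delta\cap Z$ to $\Delta_0\cap Z$. The $\phi_\Delta$ form a partition of unity on $\Hit(S)$. They depend only on $q$, and only finitely many are nonzero over a compact subset of $H$. In addition $\phi_{k\Delta}\circ k=\phi_\Delta$ for $k\in\Mod(S,\lambda)$.

Let $E_\Delta$ be the vector field given by $u\mapsto u^N$ in the coordinates $\Phi_\Delta$, and set
$$
X_1=\sum_\Delta\phi_\Delta E_\Delta.
$$
This vector field is invariant under $\Mod(S,\lambda)$. It is Euler-like along $\T(S)$, with normal spaces the $N_m$. By Proposition~\ref{prop:Shear} and Lemma~\ref{lem:Split}, it satisfies
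\begin{equation}
\label{eqn:Field}
X_1(u+\alpha)=X_1(u)+\alpha^N\quad\text{for }\alpha\in\CC(\lambda),\qquad d\ell(X_1)=\ell-\bar\ell.
\end{equation}

\begin{lem}
\label{lem:Basin}
The basin of $X_1$ is all of $\Hit(S)$. In addition, $X_1$ projects to a $\Gamma$--invariant vector field $Y_1$ on $H$, which is Euler-like along $H^F=q\bigl(\T(S)\bigr)$, has basin $H$, and satisfies
$$
dc(Y_1)=c-\bar c,\qquad d(F_0\circ k)(Y_1)\geq0\quad\text{for all }k\in\Gamma.
$$
\end{lem}

\begin{proof}
Let $F$ be a proper length sum. By Lemma~\ref{lem:Split}(4) and strict convexity, $dF(X_1)>0$ outside of $\T(S)$. A backward orbit therefore stays in a compact set, and its accumulation points lie in $\T(S)$. Since the basin is open, the orbit is in the basin.

At a point of $\T(S)$, restriction of cohomology classes to $Z$ respects the splitting $\mathfrak s\oplus\mathfrak s^\perp$. So $q(V_\Delta)=q(V_\Delta^F)\oplus q(V_\Delta^N)$, and $H^F=H\cap q(V_\Delta^F)$ by Lemma~\ref{lem:Split}(3). Each $E_\Delta$ thus projects to a vector field on $H$ that is Euler-like along $H^F$, with normal spaces independent of $\Delta$. The same then holds for $X_1$. The other properties of $Y_1$ follow from those of $X_1$ and from Lemma~\ref{lem:Split}(4).
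\end{proof}

\subsection{Preventing escape in finite time}
\label{subsect:Slow}

A forward orbit of $Y_1$ might meet the supports of infinitely many $\phi_\Delta$ in finite time. We cannot just slow the field down, because we need to keep the equation $dc(Y_1)=c-\bar c$. The next lemma provides vectors that satisfy this equation and increase all the functions $F_0\circ k$ at a bounded rate. In this subsection $Z$ is nonempty.

\begin{lem}
\label{lem:Weyl}
There is a constant $b$, depending only on $n$, such that at every $x\in H$ some tangent vector $\xi$ satisfies
$$
dc(\xi)=c(x)-\bar c(x),\qquad d(F_0\circ k)(\xi)\leq(1+b)\,F_0\circ k(x)\quad\text{for all }k\in\Gamma.
$$
\end{lem}

\begin{proof}
We work in $\R^d$, for a fixed completion. Let $F=F_0\circ k$. By \eqref{eqn:Weights}, $F$ is a positive linear combination of functions
$$
\lim_{j\to\infty}\frac1j\log\tr\Lambda^i\rho(\gamma^j),
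$$
and this expression extends it to all of $\R^d$. The logarithm $f$ of a sum of exponentials of linear forms is convex, and satisfies $f(sx)\leq sf(x)$ for $s\geq1$. By Theorem~\ref{thm:FG}(2), $F$ has the same two properties. In particular,
\begin{equation}
\label{eqn:Stretch}
d_xF(x)\leq F(x).
\end{equation}

Let $\mathcal W$ be the product of one symmetric group on $n$ letters for each component of $\partial Z$. For $w\in\mathcal W$, Theorem~\ref{thm:FG}(1) provides a point $x_w\in\R^d$ with the same monodromy as $x$, but whose framing lists the boundary eigenvalues in the order permuted by $w$. This point usually lies outside of $H$. Since $F(x_w)=F(x)$, convexity on $\R^d$ gives
\begin{equation}
\label{eqn:Reframe}
d_xF(x_w-x)\leq0.
\end{equation}

The permutations of a nonzero vector $y$ of the hyperplane $\{\sum y_i=0\}\subset\R^n$ span this hyperplane and add up to $0$. By compactness, their convex hull contains the ball of radius $\epsilon_n\Vert y\Vert$ about $0$, for some $\epsilon_n>0$. Apply this to the logarithms of the eigenvalues at each boundary component. We obtain a constant $b>0$ depending only on $n$, and numbers $p_w\geq0$ of sum $1$, such that
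$$
b\sum_wp_w\,c(x_w)=-\bar c(x).
$$
Now set
$$
\xi=x+b\sum_wp_wx_w=(1+b)x+b\sum_wp_w(x_w-x).
$$
Then $c(\xi)=c(x)-\bar c(x)$. So $\xi-Y_1(x)\in\ker c$, and $\xi$ is tangent to $H$ by Lemma~\ref{lem:Saturated}. The required inequality follows from \eqref{eqn:Stretch} and \eqref{eqn:Reframe}.
\end{proof}

These vectors control forward orbits, whereas $Y_1$ controls backward orbits. We use them in alternating layers. A similar device is used in \cite{Hoy} to construct complete connections.

\begin{prop}
\label{prop:Slow}
There is a smooth $\Gamma$--invariant vector field $Y$ on $H$ such that:
\begin{enumerate}
\item $dc(Y)=c-\bar c$, and $Y=Y_1$ on a neighborhood of $H^F$;
\item the orbit of $x\in H$ exists as long as $\bar c(x)+\E^t\bigl(c(x)-\bar c(x)\bigr)$ belongs to $c(H)$;
\item the basin of $Y$ is all of $H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H^0\supset H^F$ be the closed subset of $H$ where $c=\bar c$. It is invariant under the flow of $Y_1$.

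\smallskip
\noindent\textsc{Step 1.} A vector field along which $h$ grows slowly.

Call a smooth vector field $\xi$ on an open subset of $H$ \emph{slow} if:
\begin{itemize}
\item $dc(\xi)=c-\bar c$;
\item $\xi$ is a positive multiple of $Y_1$ at each point of $H^0$;
\item $d_x(F_0\circ k)(\xi)<(2+b)h(x)$ whenever $F_0\circ k(x)=h(x)$.
\end{itemize}
These conditions are convex and $\Gamma$--invariant. By Lemma~\ref{lem:Proper}, if the third holds at a point then it holds near that point.

Slow fields exist near every $x\in H$. Near $H^F$ we take $Y_1$, which vanishes on $H^F$. For $x\in H^0$ we take $\epsilon Y_1+(1-\epsilon)s(c-\bar c)$, where $\epsilon>0$ is small and $s$ is a linear right inverse of $c\colon q(V_{\Delta_0})\to c(q(V_{\Delta_0}))$. For $x\notin H^0$ we take the vector $\xi$ of Lemma~\ref{lem:Weyl}, and add the constant vector $\xi-Y_1(x)$ to $Y_1$ on a neighborhood of $x$ disjoint from $H^0$.

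Patch these fields with a partition of unity that uses only $Y_1$ near $H^F$, and average over $\Gamma$. The result is an invariant slow field $Y_2$ on $H$, equal to $Y_1$ near $H^F$.

\smallskip
\noindent\textsc{Step 2.} Alternating the two fields.

Choose a smooth invariant function $\chi\colon H\to[0,1]$ that equals $1$ where $\log h\in[4j,4j+1]$ and equals $0$ where $\log h\in[4j+2,4j+3]$, for all integers $j$. Set
$$
Y=\chi Y_2+(1-\chi)Y_1.
$$
This field satisfies (1), and $c$ evolves along its orbits by the formula in (2).

In a layer of the first kind, $\log h$ increases at rate at most $2+b$. A forward orbit therefore needs a time at least $1/(2+b)$ to cross such a layer upwards, and $h$ is bounded on bounded forward time intervals. In a layer of the second kind, $h$ is nonincreasing in backward time by Lemma~\ref{lem:Basin}. A backward orbit cannot cross such a layer upwards at all, so $h$ is bounded on the whole backward orbit.

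An invariant vector field has a uniform existence time on the $\Gamma$--orbit of a compact set. So Lemma~\ref{lem:Proper} proves (2).

\smallskip
\noindent\textsc{Step 3.} The basin.

The convex set $c(H)$ contains $\bar c(x)$ by Lemma~\ref{lem:Split}(3). So the backward orbit of $x$ exists for all time, and by Step 2 it stays in the $\Gamma$--orbit of a compact set. There are therefore $t_i\to+\infty$ and $k_i\in\Gamma$ such that $k_iY^{-t_i}(x)$ converges to a point $y\in H$. Since $c-\bar c$ tends to $0$ along the backward orbit, $y\in H^0$.

On $H^0$ the fields $Y$ and $Y_1$ have the same oriented orbits, so $y$ belongs to the basin of $Y$. This basin is open, and it is invariant under $\Gamma$ and under the flow. Hence it contains $x$.
\end{proof}

\subsection{Parametrization of $\Hit(S)$}

\begin{lem}
\label{lem:Lift}
There is a $\Mod(S,\lambda)$--invariant smooth vector field $W$ on $\Hit(S)$ that projects to $Y-Y_1$, vanishes wherever $Y=Y_1$, and satisfies $d\ell(W)=0$. In the coordinates of every completion, $W(u)$ depends only on $q(u)$.
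\end{lem}

\begin{proof}
The field $Y-Y_1$ takes its values in $\ker c$. In the coordinates $\Phi_{\Delta_0}$, Lemma~\ref{lem:Saturated} gives a linear map $s\colon\ker c\to(\ker q)^\perp$ with $q\circ s=\mathrm{Id}$. Set $W_0=s\circ(Y-Y_1)\circ q$.

Because $\omega$ is constant, $\omega(W_0,\cdot)$ is the pullback under $q$ of a $1$--form on $H$. The kernel of $\Mod(S,\lambda)\to\Gamma$ preserves $\omega$ and $q$, and therefore preserves $W_0$. So we can form the average $W=\sum_{k\in\Gamma}(\psi\circ k\circ q)\,k^*W_0$.

The form $\omega(W,\cdot)$ is again a pullback under $q$. In the coordinates of any completion, $W(u)$ thus depends only on $q(u)$ and belongs to $(\ker q)^\perp\subset\ker\ell$. The other properties follow from the invariance of $Y-Y_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Lemma~\ref{lem:Crowns}, we can assume that $\lambda=\lambda^+$. Set $X=X_1+W$, with $W=0$ if $Z$ is empty. This field is invariant under $\Mod(S,\lambda)$, satisfies \eqref{eqn:Field}, projects to $Y$, and equals $X_1$ near $\T(S)$.

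We claim that the orbit of $\rho$ exists as long as the vector
\begin{equation}
\label{eqn:LengthFlow}
\ell\bigl(X^t(\rho)\bigr)=\bar\ell(\rho)+\E^t\bigl(\ell(\rho)-\bar\ell(\rho)\bigr)
\end{equation}
is positive. Consider a compact time interval containing $0$ on which the right hand side is positive, and let $u=\Phi_{\Delta_0}(\rho)$. For $t$ in this interval, the point $u^F+\E^tu^N$ belongs to $P_{\Delta_0}$, so the condition of Proposition~\ref{prop:Slow}(2) holds. The projection of the orbit therefore stays in a compact subset of $H$. Over this subset $W$ is bounded, and only finitely many $\phi_\Delta$ are nonzero. By \eqref{eqn:Kernel} and Lemma~\ref{lem:Split}(2), $r_\Delta(u^N)$ is a linear function of $r_\Delta(u)$. Corollary~\ref{cor:Lipschitz} then gives $dr_{\Delta_0}(X)=O(1+\Vert r_{\Delta_0}\Vert)$ along the orbit. So $r_{\Delta_0}$ is bounded, and the claim follows from Lemma~\ref{lem:Continue}.

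In particular, backward orbits exist for all time. By Proposition~\ref{prop:Slow}(3), each of them eventually stays in the region where $W=0$. By Lemma~\ref{lem:Basin}, it then converges to a point of $\T(S)$. Proposition~\ref{prop:Euler} thus provides an open embedding $\Psi_\lambda$ of $\Hit(S)$ in the bundle of the $N_m$. It is equivariant because $X$ is invariant, which is (3).

Comparing \eqref{eqn:Asymptotic} with \eqref{eqn:LengthFlow} gives $\ell(m)=\bar\ell(\rho)$ and $d_m\ell(v)=\ell(\rho)-\bar\ell(\rho)$. This proves (2), and shows that the image is contained in $\PP(\lambda)$. By \eqref{eqn:Field},
$$
X^{-t}(u+\alpha)=X^{-t}(u)+\alpha^F+\E^{-t}\alpha^N,
$$
and comparing this with \eqref{eqn:Asymptotic} proves (1).

Now let $(m,v)\in\PP(\lambda)$. For the orbit of $\Psi_\lambda^{-1}(m,\epsilon v)$, the vector \eqref{eqn:LengthFlow} is $\ell(m)+\epsilon\E^td_m\ell(v)$, which is positive up to time $\log(1/\epsilon)$. By the claim, $(m,v)$ is in the image of $\Psi_\lambda$.

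Finally, if $\lambda$ is maximal then $X=E_\lambda$, and $J_\lambda\circ\Psi_\lambda=\Phi_\lambda$.
\end{proof}

\section{Obstructions to linear parametrizations}
\label{sect:Obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:Obstruction}]
Choose a compact subsurface $\Sigma\subset S-\lambda$ of genus $h$ with connected boundary. Its complement contains $\lambda$, so it is not a disk. The group of mapping classes of $\Sigma$ fixing the boundary therefore embeds in $\Mod(S,\lambda)$. Let $G$ be a torsion-free finite index subgroup of this group. It acts freely and properly on $\T(S)$ and on $\Hit(S)$ \cite{Lab2}.

Consider the Miller--Morita--Mumford classes $\kappa_i\in H^{2i}(\T(S)/G;\R)$. The class $\kappa_1$ is nonzero on the mapping class group of $\Sigma$ when $h\geq3$ \cite{Mey, KS}. The class $\kappa_2$ is nonzero in stable cohomology \cite{Mil}, and degree $4$ is in the stable range when $h\geq7$ \cite{Bol}. By transfer, these classes remain nonzero on $G$.

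Suppose that the conclusion of Theorem~\ref{thm:Linear} holds for $G$. Contracting $\frac12\omega$ with the radial vector field of $V$ gives a $G$--invariant primitive of $\omega$. However, $\omega$ restricts on $\T(S)$ to a nonzero multiple of the Weil--Petersson form \cite{Gol}, whose class on $\T(S)/G$ is a nonzero multiple of $\kappa_1$ \cite{Wol}. This is a contradiction when $h\geq3$.

Now suppose only that the action of $G$ on $\Hit(S)$ is topologically conjugate to an affine action on an open subset of a vector space. Then $\Hit(S)/G$ is homeomorphic to an affine manifold. The real Pontryagin classes of an affine manifold vanish because its tangent bundle is flat. They are topological invariants \cite{Nov}, so $p_1\bigl(\Hit(S)/G\bigr)=0$ in real cohomology.

By the Eichler--Shimura isomorphism, the tangent bundle of $\Hit(S)/G$ restricts over $\T(S)/G$ to the real bundle underlying $\bigoplus_{j=2}^nQ_j$, where $Q_j$ is the bundle of holomorphic $j$--differentials. The Riemann--Roch theorem for families gives
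$$
\mathrm{ch}_2(Q_j)=\tfrac16\,j(j-\tfrac12)(j-1)\,\kappa_2.
$$
Since $p_1=2\,\mathrm{ch}_2$ for a complex bundle, $p_1\bigl(\Hit(S)/G\bigr)$ restricts to a positive multiple of $\kappa_2$. This is a contradiction when $h\geq7$.
\end{proof}

\section{Mapping classes and orbifolds}
\label{sect:Applications}

Bonahon and Dreyer \cite[\S9]{BD} showed that some power of each pseudo-Anosov map acts linearly in their coordinates. We can dispense with both the power and the pseudo-Anosov hypothesis.

\begin{cor}
For every mapping class $k$ of infinite order, there is a real analytic diffeomorphism from $\Hit(S)$ to an open convex polyhedral cone that makes $\omega$ constant and $k$ linear.
\end{cor}

\begin{proof}
Apply the Nielsen--Thurston classification to a positive power of $k$. Let $\lambda$ be the union of its canonical reduction curves and of the stable laminations of its pseudo-Anosov pieces. This lamination is respected by $k$, and it is nonempty because $k$ has infinite order. Each component of $S-\lambda$ is a periodic piece, a polygon or a crown. Some power of $k$ is therefore isotopic to the identity on $S-\lambda$, and fixes every completion. Theorem~\ref{thm:Linear} now applies to the group generated by $k$.
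\end{proof}

Now let $O$ be a closed hyperbolic $2$--orbifold. It may be non-orientable, and it may have cone points, mirrors and corners. Write $O=S/K$, for a finite group $K$ acting on a closed oriented surface $S$. A geodesic lamination in $O$ is a $K$--invariant geodesic lamination $\lambda$ in $S$, and the shears along it are given by the $K$--invariant elements of $\CC(\lambda)$. Alessandrini, Lee and Schaffhauser \cite{ALS} proved that restriction to $\pi_1(S)$ identifies the Hitchin component $\Hit(O)$ with the fixed point set of $K$ in $\Hit(S)$. They also showed, with Higgs bundles, that it is a cell.

\begin{cor}
For every nonempty geodesic lamination in $O$, there is a homeomorphism from $\Hit(O)$ to an open convex polyhedral cone such that shears along the lamination are translations, the lengths $\ell$ are linear, and the cone is the set where $\ell>0$.
\end{cor}

\begin{proof}
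Since $K$ is finite, Theorem~\ref{thm:Linear} applies. The map $\Phi$ sends the fixed point set of $K$ onto the intersection of the cone $\{\ell>0\}$ with the linear subspace $V^K$.
\end{proof}

\begin{thebibliography}{MMMZ}

\bibitem[ALS]{ALS} D. Alessandrini, G.-S. Lee, F. Schaffhauser, \emph{Hitchin components for orbifolds}, J. Eur. Math. Soc. 25 (2023).

\bibitem[BBFS]{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara, J. Souto, \emph{Shearing coordinates and convexity of length functions on Teichm\"uller space}, Amer. J. Math. 135 (2013).

\bibitem[Bol]{Bol} S. Boldsen, \emph{Improved homological stability for the mapping class group with integral or twisted coefficients}, Math. Z. 270 (2012).

\bibitem[Bon]{Bon} F. Bonahon, \emph{Shearing hyperbolic surfaces, bending pleated surfaces and Thurston's symplectic form}, Ann. Fac. Sci. Toulouse Math. 5 (1996).

\bibitem[BD]{BD} F. Bonahon, G. Dreyer, \emph{Hitchin characters and geodesic laminations}, Acta Math. 218 (2017).

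\bibitem[BSZ]{BSZ} F. Bonahon, Y. S\"ozen, H. Zeybek, \emph{The symplectic structure of the $\mathrm{PGL}_n(\R)$--Hitchin component}, arXiv:2409.04905.

\bibitem[BLM]{BLM} H. Bursztyn, H. Lima, E. Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. 754 (2019).

\bibitem[CF]{CF} A. Calderon, J. Farre, \emph{Shear-shape cocycles for measured laminations and ergodic theory of the earthquake flow}, Geom. Topol. 28 (2024).

\bibitem[CB]{CB} A. Casson, S. Bleiler, \emph{Automorphisms of surfaces after Nielsen and Thurston}, Cambridge Univ. Press, 1988.

\bibitem[Dr1]{Dre1} G. Dreyer, \emph{Length functions of Hitchin representations}, Algebr. Geom. Topol. 13 (2013).

\bibitem[Dr2]{Dre2} G. Dreyer, \emph{Thurston's cataclysms for Anosov representations}, arXiv:1301.6961.

\bibitem[FG]{FG} V. Fock, A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

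\bibitem[Gol]{Gol} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015); arXiv:1309.5922.

\bibitem[Gup]{Gup} S. Gupta, \emph{Length-convexity and domination for Hitchin representations}, arXiv:2610.24606.

\bibitem[Hat]{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).

\bibitem[Hit]{Hit} N. Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology 31 (1992).

\bibitem[Hoy]{Hoy} M. del Hoyo, \emph{Complete connections on fiber bundles}, Indag. Math. 27 (2016).

\bibitem[Ker]{Ker} S. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. 117 (1983).

\bibitem[KS]{KS} M. Korkmaz, A. Stipsicz, \emph{The second homology groups of mapping class groups of oriented surfaces}, Math. Proc. Cambridge Philos. Soc. 134 (2003).

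\bibitem[La1]{Lab1} F. Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. 165 (2006).

\bibitem[La2]{Lab2} F. Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[LM]{LM} F. Labourie, G. McShane, \emph{Cross ratios and identities for higher Teichm\"uller--Thurston theory}, Duke Math. J. 149 (2009).

\bibitem[MMMZ]{MMMZ} S. Maloni, G. Martone, F. Mazzoli, T. Zhang, \emph{$d$--pleated surfaces and their shear-bend coordinates}, arXiv:2305.11780.

\bibitem[Mei]{Mei} E. Meinrenken, \emph{Euler-like vector fields, normal forms, and isotropic embeddings}, Indag. Math. 32 (2021).

\bibitem[Mey]{Mey} W. Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973).

\bibitem[Mil]{Mil} E. Miller, \emph{The homology of the mapping class group}, J. Differential Geom. 24 (1986).

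\bibitem[Nov]{Nov} S. Novikov, \emph{Topological invariance of rational Pontrjagin classes}, Dokl. Akad. Nauk SSSR 163 (1965).

\bibitem[Pro]{Pro} C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. 19 (1976).

\bibitem[RS]{RS} R. Richardson, P. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).

\bibitem[Thu]{Thu} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Wol]{Wol} S. Wolpert, \emph{On the homology of the moduli space of stable curves}, Ann. of Math. 118 (1983).

\end{thebibliography}

\end{document}
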